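\documentclass{amsart}
\usepackage{amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\po}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Me}{\operatorname{M}}
\newcommand{\BAP}{\operatorname{BAP}}
\newcommand{\esssup}{\operatorname*{ess\,sup}}
\newcommand{\essinf}{\operatorname*{ess\,inf}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Pointwise, Uniform and Mean Decay]{Pointwise, Uniform and Mean Decay of Bounded Entropy Solutions to Anisotropic Degenerate Parabolic-Hyperbolic Equations}
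\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frid and Li proved that Besicovitch almost periodic entropy solutions of anisotropic degenerate parabolic-hyperbolic equations decay in the mean. We remove almost periodicity and strengthen the convergence. For arbitrary bounded data we compute the limit of the mean distance to a constant, under a necessary and sufficient condition on the equation. Under the hypotheses of Frid and Li, Stepanoff almost periodic solutions decay uniformly. Under one further condition, satisfied by every analytic flux, we characterize the bounded data whose solutions decay uniformly, or uniformly on expanding regions, and we prove a maximal version of the decay in the mean.
\end{abstract}

\maketitle

\section{Introduction}\label{S:1}

We ask which bounded solutions of the Cauchy problem
\begin{align}
&\po_tu+\nabla\cdot\bff(u)=\nabla^2:\bfA(u),\qquad x\in\R^d,\quad t>0,\label{eq}\\
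&u(0,\cdot)=u_0\in L^\infty(\R^d),\label{ic}
\end{align}
converge to a constant as $t\to\infty$, and in what sense. Unless more is stated, $\bff:\R\to\R^d$ is continuous, and $\bfA$ is a locally Lipschitz symmetric matrix function with $A=\bfA'\ge0$.

Let $\I_R=[-R/2,R/2]^d$. The local averages and the Besicovitch and Weyl seminorms of a function $g$ are
\begin{gather*}
\Me_rg(x)=r^{-d}\int_{x+\I_r}g(y)\,dy,\\
N_1(g)=\limsup_{R\to\infty}\Me_R|g|(0),\qquad N_W(g)=\limsup_{R\to\infty}\,\sup_x\Me_R|g|(x).
\end{gather*}
The space $\BAP(\R^d)$ is the closure of the trigonometric polynomials for $N_1$. Their closure for the stronger norm $\|g\|_S=\sup_x\Me_1|g|(x)$ consists of the Stepanoff almost periodic functions. Each $g\in\BAP(\R^d)$ has a mean value $\Me(g)$, and approximation by trigonometric polynomials shows that $N_1(\Me_rg-\Me(g))\to0$ as $r\to\infty$.

Frid and Li \cite[Theorem 1.1]{FL} proved that
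\begin{equation}\label{FLdecay}
\lim_{t\to\infty}N_1\big(u(t)-\Me(u_0)\big)=0
\end{equation}
if the coefficients are smooth, $u_0\in\BAP(\R^d)\cap L^\infty(\R^d)$, and for all $(\tau,\kappa)\ne0$
\begin{equation}\label{FLcond}
\big|\{|\xi|\le\|u_0\|_\infty:\ \tau+\bff'(\xi)\cdot\kappa=0,\ \kappa^\top A(\xi)\kappa=0\}\big|=0 .
\end{equation}
To state our improvements we need two definitions. We write $u\vee k=\max\{u,k\}$.

\begin{definition}\label{D:1}
A \emph{Kruzhkov solution} of \eqref{eq}-\eqref{ic} is a bounded weak solution of \eqref{eq} such that $\operatorname*{ess\,lim}_{t\to0+}u(t)=u_0$ in $L^1_\loc$ and, for each $k\in\R$,
\begin{equation}\label{mk}
\po_t(u\vee k)+\nabla\cdot\bff(u\vee k)-\nabla^2:\bfA(u\vee k)=-m_k
\end{equation}
for a nonnegative measure $m_k$ on $(0,\infty)\times\R^d$.
\end{definition}

By an \emph{entropy solution} we mean one in the sense of Chen and Perthame \cite{CP1}; see \cite[Definition 1.1]{FL} and, for nonsmooth coefficients, \cite{P3}. Entropy solutions exist for all bounded data \cite[Theorem 1.1]{P3}. They are Kruzhkov solutions, as one sees by approximating the entropy $u\vee k$. A time is \emph{good} if it is $0$ or a Lebesgue point of $t\mapsto u(t)\in L^1_\loc$, and limits in $t$ are taken along good times. For entropy solutions with smooth coefficients, every time is good.

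\begin{definition}\label{D:2}
An interval of positive length is \emph{degenerate} if, for some $\kappa\ne0$, the function $\kappa\cdot\bff$ is affine and $\kappa^\top\bfA\kappa$ is constant on it. A number $c$ is a \emph{non-degenerate value} if it is not an interior point of a degenerate interval.
\end{definition}

\begin{theorem}[Decay in the mean]\label{T:1}
Let $N$ be $N_1$ or $N_W$. If $c$ is a non-degenerate value, then for every $u_0\in L^\infty(\R^d)$ and every Kruzhkov solution of \eqref{eq}-\eqref{ic},
\begin{equation}\label{formula}
\lim_{t\to\infty}N\big(u(t)-c\big)=\lim_{r\to\infty}N\big(\Me_ru_0-c\big),
\end{equation}
and both limits exist. For any other $c$, \eqref{formula} fails for some periodic entropy solution.
\end{theorem}

For the next two theorems we fix $U>0$ with $\|u_0\|_\infty\le U$ and assume that
\begin{equation}\label{ND}
\bff,\bfA\in C^\infty(\R),\quad\text{and no subinterval of $[-U,U]$ is degenerate.}
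\end{equation}
For smooth coefficients and $U=\|u_0\|_\infty$ this follows from \eqref{FLcond}.

\begin{theorem}[Uniform decay of almost periodic solutions]\label{T:2}
Assume \eqref{ND}, and let $u_0$ be Stepanoff almost periodic. Then the entropy solution satisfies
$$\lim_{t\to\infty}\|u(t)-\Me(u_0)\|_{L^\infty(\R^d)}=0.$$
\end{theorem}

For pointwise statements about arbitrary data we add one condition on the flux:
\begin{equation}\label{H}
\text{if $\kappa\cdot\bff$ is affine on a subinterval of $[-U,U]$, it is affine on $[-U,U]$.}
\end{equation}
This holds if $\bff$ is real analytic, and also if no $\kappa\cdot\bff$ with $\kappa\ne0$ is affine on an interval. It places no restriction on $\bfA$. Let $\Pi$ be the orthogonal projection onto the space of those $\kappa$ for which $\kappa\cdot\bff$ is affine on $[-U,U]$. Let $a$ be the constant value of $\Pi\bff'$ on $[-U,U]$, and put
$$D_t=t\,(I-\Pi)+\sqrt t\,\Pi .$$

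\begin{theorem}[Pointwise decay]\label{T:3}
Assume \eqref{ND} and \eqref{H}. Let $u$ be the entropy solution with any initial function $u_0$ bounded by $U$, and let $c\in\R$.
\begin{enumerate}
\item[(a)] One has
$$\lim_{t\to\infty}\|u(t)-c\|_{L^\infty(ta+D_tB)}=0\quad\text{for every ball }B\subset\R^d$$
if and only if $u_0(D_t\,\cdot)\to c$ weakly-$*$ in $L^\infty(\R^d)$ as $t\to\infty$.
\item[(b)] One has
$$\lim_{t\to\infty}\esssup u(t)=\lim_{r\to\infty}\sup\Me_ru_0,\qquad
\lim_{t\to\infty}\essinf u(t)=\lim_{r\to\infty}\inf\Me_ru_0 .$$
In particular, $u(t)\to c$ in $L^\infty(\R^d)$ if and only if $\Me_ru_0\to c$ uniformly.
\item[(c)] If $N_1(\Me_ru_0-c)\to0$, in particular if $u_0\in\BAP(\R^d)$ and $c=\Me(u_0)$, then
\begin{equation}\label{maximal}
\lim_{T\to\infty}\ \sup_{T'>T}\ N_1\Big(\esssup_{T<t<T'}|u(t,\cdot+ta)-c|\Big)=0 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
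Theorem~\ref{T:1} contains \eqref{FLdecay}, and \eqref{maximal} strengthens \eqref{FLdecay} as the pointwise ergodic theorem strengthens the mean one. Uniform decay is false for general data in $\BAP(\R^d)$. The indicator of $\bigcup_{n\ge1}\big(4^n(\Z+\frac12)^d+\I_n\big)$ belongs to this space and has mean at most $4/9$. Its local averages have supremum $1$ at every scale, so $\esssup u(t)=1$ for all $t$ by \eqref{cons} below.
\end{remark}

\begin{remark}
Pointwise decay and decay in the mean are different properties. Take $d=1$ in Theorem~\ref{T:3}. For $u_0=\sin\sqrt{|x|}$, the solution tends to $0$ uniformly on the regions in (a), although $N_1(u(t))\to2/\pi$. For $u_0=\sin x^2$, it tends to $0$ uniformly on $\R$. Neither function is in $\BAP(\R)$.
\end{remark}

\begin{remark}
For real analytic coefficients, \eqref{H} is automatic. In that case \eqref{ND} is also necessary for Theorem~\ref{T:2} and for each part of Theorem~\ref{T:3}, by the plane waves at the end of Section~\ref{S:4}. We do not know whether (b) holds for every $C^\infty$ flux without \eqref{H}. That condition prevents some values of $u$ from carrying mass in directions in which other values only diffuse.
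\end{remark}

Decay of periodic solutions was proved by Chen and Frid \cite{CF} for conservation laws, and by Chen and Perthame \cite{CP2} for \eqref{eq}. Panov found the exact non-degeneracy condition in both cases \cite{P1,P2}. He also treated Besicovitch almost periodic data, in \cite{P0} for conservation laws and, after \cite{FL}, in \cite{P4} for \eqref{eq}. The latter is the closest result to Theorem~\ref{T:1}. It gives \eqref{FLdecay} under the condition of Definition~\ref{D:2} at $c=\Me(u_0)$, with $\kappa$ restricted to the group generated by the spectrum of $u_0$. A statement about all data necessarily involves all $\kappa$. These results rely on the compactness that comes with almost periodicity. Decay in the Stepanoff norm was proved in \cite{P3} for data vanishing at infinity, and in \cite{P5} for such perturbations of periodic data.

Parts (a) and (b) of Theorem~\ref{T:3} are nonlinear counterparts of the stabilization criteria for linear parabolic equations \cite{RE,Ka,Zh}. When $\bfA\equiv0$, they are close to what can be assembled from the compactness, trace and $L^1$--$L^\infty$ theorems of \cite{LPT,Va,Si}. The condition $N_1(\Me_ru_0-c)\to0$ is familiar from the ergodic algebras of Zhikov and Krivenko \cite{ZK}.

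Our proofs use no compactness of the orbit. We show that a truncation of $u$ solves an overdetermined linear system with constant coefficients, up to the measures $m_k$ and errors supported where $u$ lies between the truncation levels. The system is selected by maximizing a determinant, which makes the main constants depend only on $d$. This is a quantitative variant of Panov's selection of a maximal flux increment in his work on H-measures \cite{P1}. For the decay in the mean we use, as in \cite{CP2,FL}, that the total dissipation is finite. For the pointwise bounds we use De Giorgi's method, which Silvestre \cite{Si} applied to conservation laws, together with Widman's hole filling \cite{Wi}. The dilations $D_t$ appear in \cite{P2}.

Section~\ref{S:2} collects consequences of the entropy inequalities, and Section~\ref{S:3} studies the linear system. Theorem~\ref{T:1} is proved in Section~\ref{S:4}, Theorem~\ref{T:2} in Section~\ref{S:5}, and Theorem~\ref{T:3} in Section~\ref{S:6}.

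\section{Entropy balance and $L^1$-stability}\label{S:2}

Throughout, $u$ is a Kruzhkov solution with $|u|\le U$, and cubes have sides parallel to the axes. We write $C_0$ for constants depending only on $d$, $U$ and a bound for $|\bff|+|\bfA|$ on $[-U,U]$.

\begin{lemma}\label{L:bal}
Let $t<t'$ be good times, $|k|\le U$, and $Q$ a cube of side $R\ge1$. Then
\begin{multline}\label{bal}
\Big|\int_Q(u(t)-k)_+\,dx-\int_Q(u(t')-k)_+\,dx-m_k\big((t,t')\times Q\big)\Big|\\
\le C_0(1+t'-t)R^{d-1}.
\end{multline}
The same holds with $(u-k)_-$ in place of $(u-k)_+$. Moreover,
\begin{equation}\label{cons}
\|\Me_Ru(t)-\Me_Ru_0\|_\infty\le C_0(1+t)/R .
\end{equation}
\end{lemma}

\begin{proof}
Take smooth functions $0\le\psi^-\le\one_Q\le\psi^+\le1$ that equal $\one_Q$ at distance greater than $1$ from $\po Q$, with first and second derivatives bounded in terms of $d$. Test \eqref{mk} with $\one_{(t,t')}\psi^\pm$, which is allowed because $t,t'$ are good. Since $m_k\ge0$, this gives \eqref{bal}. As $m_{-U}=0$, the case $k=-U$ gives \eqref{cons}. Subtracting that case from \eqref{bal} gives the statement for negative parts.
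\end{proof}

For smooth coefficients we use the following facts from \cite[Section 2]{FL}. The entropy solution is unique, is bounded by $\|u_0\|_\infty$, and belongs to $C([0,\infty);L^1_\loc)$. With $\omega(x)=e^{-\sqrt{1+|x|^2}}$, any two entropy solutions satisfy
\begin{equation}\label{stab}
\int(u-v)_+(t',x)\,\omega(x-y)\,dx\le e^{C(t'-t)}\int(u-v)_+(t,x)\,\omega(x-y)\,dx
\end{equation}
for $t<t'$ and $y\in\R^d$. Here $C$ depends only on $d$ and the Lipschitz constants of the coefficients on the range of the solutions. In particular, the comparison principle holds. When $v$ is constant, \eqref{stab} follows directly from \eqref{mk} and Gronwall's lemma.

\section{A linear system for the truncations}\label{S:3}

In this section $C$ depends only on $d$. We write $\|\cdot\|$ for the total variation of a measure, and $\hat g(\zeta)=\int e^{-i(\tau t+\kappa\cdot x)}g$ with $\zeta=(\tau,\kappa)$.

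Fix $J=[p,q]\subset[-U,U]$ with $p<q$. For $\xi\in J$ put
$$\theta(\xi)=\frac{\xi-p}{|J|},\qquad b(\xi)=\frac{\bff(\xi)-\bff(p)}{|J|},\qquad B(\xi)=\frac{\bfA(\xi)-\bfA(p)}{|J|}\ge0,$$
and let $\beta=1+\max_J(|b|+|B|)\le C_0/|J|$. Consider the constant coefficient operators and their symbols
$$\LL_\xi=\theta(\xi)\po_t+b(\xi)\cdot\nabla-B(\xi):\nabla^2,\qquad
\ell_\xi(\zeta)=i\big(\theta(\xi)\tau+b(\xi)\cdot\kappa\big)+\kappa^\top B(\xi)\kappa .$$
Set $\lambda_J(\zeta)=\max_{\xi\in J}|\ell_\xi(\zeta)|$. By the homogeneity of the real and imaginary parts,
\begin{equation}\label{hom}
\lambda_J(\zeta)\ge\min\{|\zeta|,|\zeta|^2\}\,\lambda_J(\zeta/|\zeta|).
\end{equation}
Define a matrix function $F$ by $F(\xi)\zeta=(\tau\xi+\kappa\cdot\bff(\xi),\bfA(\xi)\kappa)$. Then $\lambda_J(\zeta)=0$ exactly when $F(\cdot)\zeta$ is constant on $J$. This occurs for some $\zeta\ne0$ exactly when $J$ is degenerate.

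The $\LL_\xi$ span a real vector space of dimension $\nu\le(d+1)(d+2)/2$. Choose $\xi_1,\dots,\xi_\nu\in J$ maximizing $|\det(\LL_{\xi_1},\dots,\LL_{\xi_\nu})|$ in that space, and write $\LL_j,\ell_j,b_j,B_j$ for the objects attached to $\xi_j$. By Cramer's rule,
\begin{equation}\label{cramer}
\LL_\xi=\sum_{i=1}^\nu c_i(\xi)\LL_i,\qquad |c_i(\xi)|\le1,\qquad c_i(p)=0,
\end{equation}
with $c_i$ continuous. Let $\Xi_J=\{p,q,\xi_1,\dots,\xi_\nu\}$, and define
$$u^\xi=\min\{u\vee p,\xi\},\qquad w=\theta(u^q),\qquad e_i^\xi=c_i(\xi)w-c_i(u^\xi).$$
Thus $w=0$ where $u\le p$, and $w=1$ where $u\ge q$. The function $e_i^\xi$ vanishes on both sets, so
\begin{equation}\label{err}
|e_i^\xi|\le2\cdot\one_{\{p<u<q\}} .
\end{equation}

We localize with functions $0\le\phi\le1$ of two kinds. Either $\phi\in C_c^\infty((0,\infty)\times\R^d)$, or
\begin{equation}\label{phi}
\phi(t,x)=\one_{\{t>T\}}e^{-(t-T)/L}\psi(x),\qquad T\text{ good},\quad L>0,\quad\psi\in C_c^\infty(\R^d).
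\end{equation}
In the second case $\po_t\phi=\delta_T\otimes\psi-\phi/L$, and $\phi m_k$ is a finite measure by \eqref{bal}.

\begin{lemma}\label{L:sys}
For $\xi\in J$, the function $z=\phi w$ satisfies in $\R^{1+d}$
\begin{equation}\label{sys}
\LL_\xi z=\sum_i\LL_i(\phi e_i^\xi)+\frac{\phi\,(m_\xi-m_p)}{|J|}+\theta(u^\xi)\po_t\phi+\mathcal E_\xi,
\end{equation}
where
$$\mathcal E_\xi=\sum_i\Big[c_i(u^\xi)\big(b_i\cdot\nabla\phi+B_i:\nabla^2\phi\big)-2\nabla\cdot\big(c_i(u^\xi)B_i\nabla\phi\big)\Big].$$
\end{lemma}

\begin{proof}
For any function $h$ we have $h(u^\xi)=h(u\vee p)-h(u\vee\xi)+h(\xi)$. Hence \eqref{cramer} and \eqref{mk} give
$$\sum_i\LL_i\big[c_i(u^\xi)\big]=\po_t\theta(u^\xi)+\nabla\cdot b(u^\xi)-\nabla^2:B(u^\xi)=\frac{m_\xi-m_p}{|J|}.$$
By \eqref{cramer} again, $\LL_\xi z-\sum_i\LL_i(\phi e_i^\xi)=\sum_i\LL_i[\phi\,c_i(u^\xi)]$. Now apply the product rule.
\end{proof}

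To invert the system we define, for $s>0$, kernels on $\R^{1+d}$ by
$$\hat\Phi_s=\prod_{j=1}^\nu(1+s\ell_j)^{-d-2},\qquad
\hat K_j=(d+2)\int_0^s(1+\sigma\ell_j)^{-1}\hat\Phi_\sigma\,d\sigma .$$

\begin{lemma}\label{L:ker}
The kernel $\Phi_s$ is a probability measure, $K_j$ is a nonnegative measure of mass $(d+2)s$, and $1-\hat\Phi_s=\sum_j\ell_j\hat K_j$. Moreover,
\begin{gather}
|\ell_i\hat K_j|\le C,\qquad |\hat\Phi_s|\le\min\big\{1,\ \nu/(s\lambda_J)\big\}^{d+2},\label{k1}\\
\|\LL_i\Phi_s\|\le2/s,\qquad \|B_i\nabla\Phi_s\|\le C\beta s^{-1/2},\qquad\|B_i\nabla K_j\|\le C\beta s^{1/2}.\label{k2}
\end{gather}
\end{lemma}

\begin{proof}
For $y>0$, $e^{-y\ell_\xi}$ is the transform of the product of $\delta_{y\theta(\xi)}$ and the Gaussian law with mean $yb(\xi)$ and covariance $2yB(\xi)$. Therefore
$$(1+s\ell_\xi)^{-1}=\int_0^\infty e^{-y}e^{-sy\ell_\xi}\,dy$$
is the transform of a probability measure. This gives the first two claims, and the identity follows by differentiating $\hat\Phi_\sigma$ in $\sigma$.

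Since $\operatorname{Re}\ell_j\ge0$, we have $|1+\sigma\ell_j|^2\ge1+\sigma^2|\ell_j|^2$. Thus
$$|\ell_i\hat K_j|\le(d+2)\int_0^\infty\frac{|\ell_i|\,d\sigma}{1+\sigma^2|\ell_i|^2}\le C.$$
Also $\max_j|\ell_j|\ge\lambda_J/\nu$ by \eqref{cramer}, which completes \eqref{k1}.

The first bound in \eqref{k2} follows from $s\ell_i(1+s\ell_i)^{-1}=1-(1+s\ell_i)^{-1}$. Applying $B_i^{1/2}\nabla$ to a Gaussian law of covariance $2syB_i$ gives a measure of total variation at most $C(sy)^{-1/2}$. Integration against $e^{-y}dy$ gives the second bound, and integration in $\sigma$ gives the third.
\end{proof}

We measure the right-hand side of \eqref{sys} by
\begin{gather*}
X=\iint\phi\,\one_{\{p<u<q\}},\qquad D=\frac1{|J|}\sum_{\xi\in\Xi_J}\int\phi\,dm_\xi,\\
E=\iint\big(|\nabla\phi|+|\nabla^2\phi|\big)\one_{\{u>p\}} .
\end{gather*}

\begin{lemma}\label{L:high}
For every $s>0$,
$$\|z-\Phi_s*z\|_2^2\le C\big(X+sD+s\|w\,\po_t\phi\|+\beta(s+s^{1/2})E\big).$$
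\end{lemma}

\begin{proof}
Put $h=z-\Phi_s*z=\sum_jK_j*\LL_jz$ and insert \eqref{sys}. We get $h=h_1+h_2$, where $h_1=\sum_{i,j}K_j*\LL_i(\phi e_i^{\xi_j})$. By \eqref{err}, \eqref{k1} and Plancherel's theorem, $\|h_1\|_2^2\le CX$. Since $0\le\theta(u^\xi)\le w$ and $|c_i(u^\xi)|\le\one_{\{u>p\}}$, Lemma~\ref{L:ker} gives
$$\|h_2\|_1\le C\big(sD+s\|w\,\po_t\phi\|+\beta(s+s^{1/2})E\big).$$
Finally $|h|\le1$, so $\|h\|_2^2\le\|h_1\|_2\|h\|_2+\|h_2\|_1$. Hence $\|h\|_2^2\le\|h_1\|_2^2+2\|h_2\|_1$.
\end{proof}

\begin{lemma}\label{L:low}
Let $\phi$ be as in \eqref{phi}, $0<\alpha\le1$ and $s=\alpha L\ge1$. Let $\Psi$ be the nonnegative measure of mass $L$ with $\hat\Psi=\hat\Phi_s/(L^{-1}+\ell_q)$. Then
\begin{equation}\label{low}
\big\|\phi w-\Psi*(\delta_T\otimes\psi w(T))\big\|_2^2\le C\Big(\frac X\alpha+\alpha L\int\psi+LD+\beta LE\Big).
\end{equation}
The same holds with $1-w$ in place of $w$, if the indicator is omitted from $E$.
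\end{lemma}

\begin{proof}
Let $Y=\Psi*(\delta_T\otimes\psi w(T))$. The measure with transform $(L^{-1}+\ell_q)^{-1}$ is $\one_{\{t>0\}}e^{-t/L}dt$ times a $t$-dependent Gaussian law in $x$. Hence $0\le Y\le1$. For $\xi=q$, \eqref{sys} reads
$$(L^{-1}+\LL_q)z=\delta_T\otimes\psi w(T)+\sum_i\LL_i(\phi e_i^q)+\frac{\phi\,(m_q-m_p)}{|J|}+\mathcal E_q .$$
Convolve with $\Psi$ and use \eqref{err} and \eqref{k2}. This gives
$$\|\Phi_s*z-Y\|_2^2\le\|\Phi_s*z-Y\|_1\le CL\,(X/s+D+\beta E).$$
Since $\|w\,\po_t\phi\|\le2\int\psi$, Lemma~\ref{L:high} yields \eqref{low}. For the last claim, apply \eqref{low} also to the constant solution $q$, and subtract.
\end{proof}

\section{Proof of the decay in the mean}\label{S:4}

We prove a local estimate that is uniform in the solution and stable under perturbation of the equation. The stability is needed in Section~\ref{S:6}.

\begin{proposition}\label{P:mean}
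Let $c\in(-U,U)$ be a non-degenerate value, and let $\ve,r>0$. There are $\delta,t_*,C_*>0$ with the following property. Let $u$ be a Kruzhkov solution, bounded by $U$, of an equation of the form \eqref{eq} whose coefficients differ from $\bff,\bfA$ by at most $\delta$ on $[-U,U]$. Then, for both signs,
\begin{equation}\label{local}
\frac1{|Q|}\int_Q(u(t)-c)_\pm\,dx\le\frac1{|Q|}\int_Q(\Me_ru_0-c)_\pm\,dx+\ve
\end{equation}
whenever $t\ge t_*$ is good and $Q$ is a cube of side $R\ge C_*t$.
\end{proposition}

\begin{proof}
Here $C$ depends only on $d$ and $U$. It suffices to obtain the error $C\ve$ when $\ve<\min\{1,U-|c|\}$. Fix an integer $n\ge\ve^{-8}$ and put $\alpha=n^{-1/2}\le\ve^4$.

\emph{Step 1: the parameters.}
For $0<\eta'<\eta<\ve$, consider the subspace of those $\zeta$ for which $F(\cdot)\zeta$ is constant on each of the two intervals $c\pm[\eta',\eta]$. It decreases as $\eta'\downarrow0$. A vector in all these subspaces makes $F(\cdot)\zeta$ constant on $[c-\eta,c+\eta]$, by continuity, and so is zero. Hence the subspace is trivial for some $\eta'>0$.

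Repeating this with $\eta'/2$ in place of $\eta$, we find pairwise disjoint compact intervals $J_l^-\subset(c-\ve,c)$ and $J_l^+\subset(c,c+\ve)$, $1\le l\le n$, and $\lambda>0$, such that
\begin{equation}\label{pair}
\max\{\lambda_{J_l^+}(\zeta),\lambda_{J_l^-}(\zeta)\}\ge\lambda\qquad\text{for }|\zeta|=1 .
\end{equation}
After halving $\lambda$, we may fix $\delta\le1$ so that \eqref{pair} holds for all the perturbed equations. From now on, the objects of Section~\ref{S:3} refer to the equation solved by $u$. Let $h$ be the least length of the $2n$ intervals, and use $\beta=C_0/h$ as a common bound.

Fix an integer $n'\ge n/(h\alpha)$, and put
$$L_j=L_0^{\,8^j},\qquad t_*=L_{n'(n+1)} .$$
The number $L_0$ will be large in terms of $r$ and the preceding parameters. The constant $C_*$ is chosen last. It allows us to absorb every term $C'R^{d-1}$ in which $C'$ depends only on these parameters and $L_0$, and we do so without comment. Take a smooth $0\le\psi\le\one_Q$ like $\psi^-$ in the proof of Lemma~\ref{L:bal}.

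\emph{Step 2: a time, a scale and a pair of intervals.}
Let $\mu$ be the sum of the measures $m_\xi$ over all $\xi\in\bigcup_{l,\pm}\Xi_{J_l^\pm}$. By \eqref{bal},
\begin{equation}\label{total}
\mu\big((0,t')\times Q\big)\le Cn\big(|Q|+C_0(1+t')R^{d-1}\big)\qquad\text{for all }t'>0 .
\end{equation}
Hence, for some $0\le i<n'$,
$$\mu\big((L_{i(n+1)},L_{(i+1)(n+1)})\times Q\big)\le Cn|Q|/n'\le Ch\alpha|Q|.$$
Choose a good time $T\in[L_{i(n+1)},L_{i(n+1)}+1]$, and set
$$g_\pm=\frac{\psi}{2U}\big(\pm(u(T)-c)-\ve\big)_+,\qquad\text{so that }0\le g_\pm\le\one_Q .$$
The annuli $\{L_j^{-2}<|\kappa|<L_j^{-1/4}\}$ are disjoint. By Plancherel's theorem, one of the $n$ numbers $L=L_j$ with $i(n+1)<j<(i+1)(n+1)$ satisfies
\begin{equation}\label{annulus}
\int_{L^{-2}<|\kappa|<L^{-1/4}}\big(|\hat g_+|^2+|\hat g_-|^2\big)\,d\kappa\le C|Q|/n .
\end{equation}
Note that $T\le L^{1/8}+1$ and $L^8\le L_{(i+1)(n+1)}$.

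Define $\phi$ by \eqref{phi}. By \eqref{total} and an integration by parts, the times $t\ge L^8$ contribute at most $Cne^{-L^7}|Q|$ to $\int\phi\,d\mu$. For large $L_0$ we therefore have $D\le C\alpha|Q|$ for each of the $2n$ intervals. The intervals are disjoint and $\iint\phi\le L|Q|$. So for some $l$ we have $X\le L|Q|/n=\alpha^2L|Q|$ for both $J_l^+$ and $J_l^-$.

\emph{Step 3: the positive and negative parts separate.}
Let $w_+$ be the function $w$ of $J_l^+$, and $w_-$ the function $1-w$ of $J_l^-$. Let $\Phi_\pm$ and $\Psi_\pm$ be the kernels of Lemma~\ref{L:low} for these two intervals, with $s=\alpha L$. Put $Y_\pm=\Psi_\pm*(\delta_T\otimes\psi w_\pm(T))$. Then
$$\|\phi w_\pm-Y_\pm\|_2^2\le C\alpha L|Q|,\qquad \|\phi w_\pm\|_2^2\le L|Q|,\qquad\|Y_\pm\|_2^2\le L|Q| .$$
Since $w_+w_-=0$, it follows that $\iint Y_+Y_-\le C\alpha^{1/2}L|Q|$. The kernels are nonnegative and $0\le g_\pm\le\psi w_\pm(T)$, so this bound persists when $\psi w_\pm(T)$ is replaced by $g_\pm$. In Fourier variables it becomes
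\begin{equation}\label{bilinear}
\Big|\int\varrho\,\hat g_+\overline{\hat g_-}\,d\kappa\Big|\le C\alpha^{1/2}|Q|,\qquad
\varrho(\kappa)=\frac1{\pi L}\int_\R\hat\Psi_+\overline{\hat\Psi_-}\,d\tau .
\end{equation}

For either interval, $\int|L^{-1}+\ell_q|^{-2}d\tau\le\pi L$. Hence $|\varrho|\le\sup_\tau|\hat\Phi_+\hat\Phi_-|\le1$. By \eqref{hom}, \eqref{k1} and \eqref{pair}, we also get
$$|\varrho(\kappa)|\le\frac C{\alpha\lambda L^{1/2}}\qquad\text{for }|\kappa|\ge L^{-1/4}.$$
For $|\kappa|\le L^{-2}$, substitute $\tau=\sigma/L$. Then $L\ell_\xi=i\theta(\xi)\sigma+O(\beta/L)$, so for large $L_0$
$$|\hat\Phi_\pm-1|\le C\min\{1,\alpha(1+|\sigma|)\}\le C\alpha^{1/2}(1+|\sigma|)^{1/2}.$$
Since $\theta(q)=1$ and $\int(1+\sigma^2)^{-1}d\sigma=\pi$, we obtain
$$|\varrho(\kappa)-1|\le C\alpha^{1/2}+C\beta/L\qquad\text{for }|\kappa|\le L^{-2}.$$

The multiplier $\chi$ of $\Me_L$ is real, and it satisfies $|\chi|\le\min\{1,C/(L|\kappa|)\}$ and $|\chi-1|\le CL|\kappa|$. For large $L_0$, therefore, $|\varrho-\chi^2|\le C\alpha^{1/2}$ outside the annulus in \eqref{annulus}, and $|\varrho-\chi^2|\le2$ inside it. From \eqref{annulus} and \eqref{bilinear} we conclude that
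$$\int\Me_Lg_+\,\Me_Lg_-\,dx\le C\alpha^{1/2}|Q|.$$
Both factors are supported in a cube of side $2R$. The Cauchy--Schwarz inequality then gives
\begin{equation}\label{min}
\int\min\{\Me_Lg_+,\Me_Lg_-\}\,dx\le C\alpha^{1/4}|Q|\le C\ve|Q| .
\end{equation}

\emph{Step 4: conclusion.}
We have
$$\int g_\pm=\int\Me_Lg_\pm=\int\big(\Me_L(g_+-g_-)\big)_\pm+\int\min\{\Me_Lg_+,\Me_Lg_-\},$$
and $|2Ug_\pm-\psi\,(u(T)-c)_\pm|\le\ve\psi$. Thus \eqref{min} yields
$$\int_Q(u(T)-c)_\pm\le\int_Q(\Me_Lu(T)-c)_\pm+C\ve|Q| .$$
By \eqref{cons}, $|\Me_Lu(T)-\Me_L\Me_ru_0|\le C_0(1+T+r)/L$, which is at most $\ve$ for large $L_0$. Jensen's inequality then bounds the right-hand side by $\int_Q(\Me_ru_0-c)_\pm+C\ve|Q|$. Finally $T<t_*\le t$, and \eqref{bal} carries the estimate from $T$ to $t$ with an error $C_0(1+t)R^{d-1}\le\ve|Q|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:1}]
Let $c$ be non-degenerate and take $U>\max\{|c|,\|u\|_\infty\}$. Add the two inequalities \eqref{local} and let $R\to\infty$. Since $\ve$ and $r$ are arbitrary,
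$$\limsup_{t\to\infty}N(u(t)-c)\le\inf_{r>0}N(\Me_ru_0-c).$$
On the other hand, $N(\Me_rg)\le N(g)$ for bounded $g$. So \eqref{cons} gives, for each good $t$,
$$\limsup_{r\to\infty}N(\Me_ru_0-c)\le N(u(t)-c).$$
These two inequalities prove \eqref{formula}.

For the converse we use the plane waves of \cite{P2}. Suppose that $F(\cdot)(\tau,\kappa)$ is constant on $[c-\eta,c+\eta]$, with $\kappa\ne0$. Then $u=c+\eta\sin(\tau t+\kappa\cdot x)$ is an entropy solution without dissipation. Here $\Me_ru_0\to c$ uniformly, while $N(u(t)-c)=2\eta/\pi$ for all $t$.
\end{proof}

\section{Proof of the uniform decay of almost periodic solutions}\label{S:5}

We first find intervals on which the non-degeneracy is quantitative.

\begin{lemma}\label{L:type}
Assume \eqref{ND}. Every open subinterval of $[-U,U]$ contains an interval $J_*=[p_*,q_*]$, $p_*<q_*$, such that, for some $\gamma>0$ and some integer $n$,
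\begin{equation}\label{type}
\lambda_J(\zeta)\ge\gamma|J|^{2n}\qquad\text{for all compact intervals }J\subset J_*\text{ and all }|\zeta|=1 .
\end{equation}
The same inequality holds for every equation of the form \eqref{eq} whose coefficients are close enough to $\bff,\bfA$ in $C^n(J_*)$.
\end{lemma}

\begin{proof}
Let $Z(\xi)\subset\R^{1+d}$ be the span of the rows of all derivatives $F^{(l)}(\xi)$, $l\ge1$. Choose $\xi_0$ in the given interval at which $\dim Z$ is largest. Choose rows $R_i(\xi)$ of these derivatives that form a basis of $Z(\xi_0)$ at $\xi_0$.

By maximality they form a basis of $Z(\xi)$ for nearby $\xi$. Thus each $R_i'$ is a combination of them with continuous coefficients. If $\zeta\perp Z(\xi_0)$, the functions $R_i\cdot\zeta$ solve a linear differential system with zero data, so $F'(\xi)\zeta=0$ near $\xi_0$. By \eqref{ND}, $\zeta=0$. Hence $Z(\xi_0)=\R^{1+d}$.

Consequently there are $n$, $\gamma_1>0$ and an interval $J_*\ni\xi_0$ of length at most $1$ with this property: for each unit $\zeta$, one component of one of the vectors $F^{(l)}(\xi)\zeta$, $1\le l\le n$, has modulus at least $\gamma_1$ throughout $J_*$. After halving $\gamma_1$, the property survives small $C^n$ perturbations. The $l$-th finite difference with step $|J|/l$ on $J=[p,q]$ then gives
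$$\max_{\xi\in J}|(F(\xi)-F(p))\zeta|\ge\gamma_1\big(|J|/(2n)\big)^n .$$
Since $|B\kappa|^2\le|B|\,\kappa^\top B\kappa$ for $B\ge0$, the square of the left-hand side is at most a constant times $\lambda_J(\zeta)$. The constant depends only on $d$ and a bound for $F$ on $J_*$.
\end{proof}

\begin{lemma}\label{L:DG}
Suppose that the coefficients are Lipschitz on $[-U,U]$ and that \eqref{type} holds. There is $\ve_1>0$ such that every Kruzhkov solution $u\in C([0,\infty);L^1_\loc)$ bounded by $U$ has the following property. If
$$\int(u(T,x)-p_*)_+\,\omega(x-y)\,dx\le\ve_1,$$
then $u(t)\le q_*$ a.e.\ in $y+\I_2$ for all $t\in[T+1,T+3]$. The number $\ve_1$ depends only on $d,U,\gamma,n,|J_*|$ and bounds for the Lipschitz norms of the coefficients.
\end{lemma}

\begin{proof}
Take $T=0$ and $y=0$. The constants below depend only on the listed quantities. For $j\ge1$ put $k_j=q_*-|J_*|/(j+1)$. Let $Z_j\subset\R^{1+d}$ be the open cube with center $(2,0)$ and side $2+2/j$, and set
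$$V_j=|\{u>k_j\}\cap Z_j|.$$
By \eqref{stab} with $v=p_*$ and Chebyshev's inequality, $V_1\le C\ve_1$.

Apply Lemma~\ref{L:high} with $J=[k_j,k_{j+1}]$. Take $\phi\in C_c^\infty(Z_j)$ equal to $1$ on $Z_{j+1}$, with first and second derivatives bounded by $Cj^4$. For $\xi\ge k_j$, testing \eqref{mk} with $\phi$ gives $\int\phi\,dm_\xi\le Cj^4V_j$. Moreover $X\le V_j-V_{j+1}$ and $|J|^{-1}\le Cj^2$. Therefore, for $s\le1$,
$$\|z-\Phi_s*z\|_2^2\le C_1(V_j-V_{j+1})+Cj^6s^{1/2}V_j .$$
Choose $s$ to be a small constant times $j^{-12}$, so that the last term is at most $V_j/8$. By \eqref{hom}, \eqref{k1} and \eqref{type},
$$\|\Phi_s*z\|_\infty\le\|\hat\Phi_s\|_1V_j\le C_2\,j^PV_j,\qquad P=(12+4n)(d+2).$$

Suppose that $C_2j^PV_j\le\frac12$. Since $z=1$ on $\{u>k_{j+1}\}\cap Z_{j+1}$, we obtain
$$\tfrac14V_{j+1}\le C_1(V_j-V_{j+1})+\tfrac18V_j.$$
That is, $V_{j+1}\le\vartheta V_j$ with $\vartheta=(C_1+\frac18)/(C_1+\frac14)<1$. Choose $\ve_1$ so small that $C_2j^P\vartheta^{j-1}V_1\le\frac12$ for all $j$. By induction, $V_j\le\vartheta^{j-1}V_1\to0$. Thus $u\le q_*$ a.e.\ in $(1,3)\times\I_2$, and continuity in time finishes the proof.
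\end{proof}

The next proof bounds the solution by a Bohr almost periodic function. It then combines almost periods with the comparison principle, in the spirit of Ishii's work on Hamilton--Jacobi equations \cite{Is}.

\begin{proof}[Proof of Theorem~\ref{T:2}]
Let $c=\Me(u_0)$. The substitution $u\mapsto-u$ preserves the hypotheses, so it suffices to show that $\limsup_t\esssup u(t)\le c'$ for every $c'\in(c,U)$. By \eqref{ND}, $c$ and $c'$ are non-degenerate values. Take $J_*\subset(c,c')$ from Lemma~\ref{L:type} and $\ve_1$ from Lemma~\ref{L:DG}, and put
$$g(y)=q_*+\frac{2U}{\ve_1}\int(u(T,x)-p_*)_+\,\omega(x-y)\,dx .$$
Where the integral exceeds $\ve_1$, we have $g\ge U$. Near every other point, Lemma~\ref{L:DG} gives $u(T+2)\le q_*$. Hence $u(T+2)\le g$ a.e.

The function $g$ is Lipschitz, and \eqref{stab} gives
$$\|g(\cdot+h)-g\|_\infty\le C_T\|u_0(\cdot+h)-u_0\|_S .$$
So $g$ is Bohr almost periodic. Also $\Me(g)\le q_*+CN_1(u(T)-c)$ with $C$ independent of $T$. By Theorem~\ref{T:1}, we may fix $T$ so that $\eta:=c'-\Me(g)>0$.

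Let $v$ and $\tilde v$ be the entropy solutions with data $g$ and $g+\eta$. The open set $H=\{h:\|g(\cdot+h)-g\|_\infty<\eta\}$ contains a uniform neighborhood of a relatively dense set. Hence $N_1(\one_{y-H})\ge\sigma>0$ for all $y$. For $h\in H$, the comparison principle gives $v(t,\cdot+h)\le\tilde v(t)$. By Fubini's theorem, for a.e.\ $y$ we then have $\tilde v(t)\ge v(t,y)$ a.e.\ on $y-H$. Therefore
$$\sigma\big(\esssup v(t)-c'\big)\le N_1(\tilde v(t)-c').$$
The right-hand side tends to $0$ by Theorem~\ref{T:1}. Since $u(T+2+t)\le v(t)$, the claim follows.
\end{proof}

\section{Proof of the pointwise decay}\label{S:6}

Assume \eqref{ND} and \eqref{H}. If $u$ is an entropy solution bounded by $U$, a linear change of variables in \eqref{mk} shows that $u(Lt,Lta+D_Lx)$ is a Kruzhkov solution for the coefficients
$$\bff^\infty=(I-\Pi)\bff,\qquad\bfA^L=L\,D_L^{-1}\bfA D_L^{-1}.$$
As $L\to\infty$, $\bfA^L$ converges on $[-U,U]$, with all derivatives, to $\bfA^\infty=\Pi\bfA\Pi$.

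The pair $(\bff^\infty,\bfA^\infty)$ satisfies \eqref{ND}. Indeed, suppose that $\kappa\cdot\bff^\infty$ is affine and $\kappa^\top\bfA^\infty\kappa$ is constant on a subinterval. By \eqref{H}, $(I-\Pi)\kappa$ lies in the range of $\Pi$, so it vanishes. Then $\kappa\cdot\bff$ is affine and $\kappa^\top\bfA\kappa$ is constant on that subinterval, and so $\kappa=0$.

The next proposition turns a bound on the weak limit of the rescaled data into a pointwise bound on the solutions.

\begin{proposition}\label{P:point}
Let $u^n$ be entropy solutions of \eqref{eq} bounded by $U$, let $L_n\to\infty$, and put $v^n(t,x)=u^n(L_nt,L_nta+D_{L_n}x)$. Suppose that $v^n(0)\to\bar v$ weakly-$*$, with $\bar v\le c$ a.e. Then
$$\limsup_{n\to\infty}\ \esssup_{B}v^n(t)\le c\qquad\text{for every }t>0\text{ and every ball }B.$$
The corresponding statement holds for lower bounds.
\end{proposition}

\begin{proof}
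Since $D_{\mu L}=D_\mu D_L$, by rescaling and translating it suffices to bound $v^n(2)$ on $\I_2$. We may assume $c<U$. Let $c'\in(c,U)$, and take $J_*\subset(c,c')$ from Lemma~\ref{L:type} for the pair $(\bff^\infty,\bfA^\infty)$. For large $n$, Lemma~\ref{L:DG} applies to $v^n$ with $\ve_1$ independent of $n$.

Fix $\ve>0$ with $3\ve\int\omega<\ve_1$. Apply Proposition~\ref{P:mean} to $(\bff^\infty,\bfA^\infty)$ at the value $p_*$, with $r=1$, and let $R=C_*t_*$. Choose $\mu>0$ so small that $\mu t_*<1$ and $D_\mu\I_R$ has diameter at most $1$.

The functions $\tilde v^n(t,x)=v^n(\mu t,D_\mu x)$ solve the equation with coefficients $(\bff^\infty,\bfA^{\mu L_n})$, so \eqref{local} holds for them when $n$ is large. By weak-$*$ convergence, $(\Me_1\tilde v^n(0)-p_*)_+\to0$ pointwise. Hence, for every translate $S$ of $D_\mu\I_R$,
$$\limsup_{n\to\infty}\int_S\big(v^n(\mu t_*)-p_*\big)_+\,dx\le\ve|S| .$$
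Tile $\R^d$ by such translates. On each of them $\omega$ varies by a factor less than $3$. Summing over the tiles and using dominated convergence, we get
$$\limsup_{n\to\infty}\int\big(v^n(\mu t_*)-p_*\big)_+\,\omega\,dx\le3\ve\int\omega<\ve_1 .$$
Lemma~\ref{L:DG} with $T=\mu t_*$ now gives $v^n(2)\le c'$ a.e.\ in $\I_2$ for large $n$. Lower bounds follow by replacing $u^n$ with $-u^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:3}]
(a) If $u_0(D_t\,\cdot)\to c$ weakly-$*$, apply Proposition~\ref{P:point} with $u^n=u$ along an arbitrary sequence $L_n\to\infty$.

Conversely, assume the decay and put $v^L(t,x)=u(Lt,Lta+D_Lx)$. For each $t>0$, $v^L(t)\to c$ in $L^\infty_\loc$ as $L\to\infty$. The rescaled coefficients are bounded for $L\ge1$. Hence, for $\varphi\in C_c^\infty(\R^d)$, the weak formulation gives
$$\Big|\int\big(v^L(t)-v^L(0)\big)\varphi\,dx\Big|\le C_\varphi t .$$
Let $L\to\infty$ and then $t\to0$.

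For the remaining parts we note that, for any points $y_n$,
\begin{equation}\label{weak}
(u_0-\Me_{r_n}u_0)(y_n+D_{t_n}\,\cdot)\to0\ \text{ weakly-}*\qquad\text{if }t_n\to\infty,\quad r_n/\sqrt{t_n}\to0 .
\end{equation}
Indeed, in the rescaled variables, $\Me_{r_n}$ is an average of translations of size $O(r_n/\sqrt{t_n})$.

(b) Fix $r$ and let $t_n\to\infty$. Choose $y_n$ so that the essential supremum of $u(t_n)$ on $y_n+t_na+D_{t_n}\I_1$ is within $1/n$ of that on $\R^d$. By \eqref{weak}, every weak-$*$ limit point of $u_0(y_n+D_{t_n}\,\cdot)$ is at most $\sup\Me_ru_0$. Proposition~\ref{P:point}, applied to the translates of $u$ along subsequences, gives
$$\limsup_{t\to\infty}\esssup u(t)\le\inf_{r>0}\sup\Me_ru_0 .$$
By \eqref{cons}, $\limsup_{r\to\infty}\sup\Me_ru_0\le\esssup u(t)$ for each $t$. This proves the first formula, and the second is symmetric.

(c) Let $B_n$ be the open ball of radius $n$ about the origin, and put $G_r=|\Me_ru_0-c|$. Given $\ve>0$, there is an integer $n$ such that, for all $r\ge1$, $t\ge(nr)^2$ and $y\in\R^d$,
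\begin{equation}\label{crit}
\int_{B_n}G_r(y+D_tx)\,dx\le\frac1n\quad\Longrightarrow\quad\|u(t,\cdot+ta)-c\|_{L^\infty(y+D_tB_1)}\le\ve .
\end{equation}
Otherwise there would be a counterexample $(r_n,t_n,y_n)$ for each $n$. By \eqref{weak}, $u_0(y_n+D_{t_n}\,\cdot)$ would then tend weakly-$*$ to $c$, contradicting Proposition~\ref{P:point}.

Let $T'>T\ge(nr)^2$. Let $O$ be the open set of those $y$ for which the hypothesis in \eqref{crit} fails at some $t\in(T,T')$. The ellipsoids $D_tB_n$ are symmetric and nested. Hence every finite family of their translates has a disjoint subfamily whose threefold dilates cover the family. Applying this to covers of compact subsets of $O\cap\I_R$, we find
$$|O\cap\I_R|\le3^dn|B_n|\int_{\I_{R+2nT'}}G_r\,dx.$$
So $N_1(\one_O)\le3^dn|B_n|N_1(G_r)$. By \eqref{crit}, $|u(t,x+ta)-c|\le\ve$ a.e.\ in $(T,T')\times(\R^d\setminus O)$. Since necessarily $|c|\le U$, it follows that
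$$N_1\Big(\esssup_{T<t<T'}|u(t,\cdot+ta)-c|\Big)\le\ve+2U\,3^dn|B_n|\,N_1(G_r).$$
The right-hand side does not depend on $T'$, and it is at most $2\ve$ for large $r$. This proves \eqref{maximal}.
\end{proof}

\end{document}
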